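# Size-Independent Flux Selection in Chiral Quantum Batteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a chiral charger–battery chain, a model that keeps at most $m$ battery excitations has been found numerically to select a nearly optimal charging flux for up to twenty sites. We prove that such a cutoff works at every size. The ergotropy lost by the selected flux obeys an explicit bound that does not involve the length of the chain. At fixed charging time its worst-case value is $\exp[-\Theta(m^2\ln m)]$, with matching upper and lower bounds. For a repulsive battery with a gapped vacuum, we also obtain the thermodynamic limit of the ergotropy and an algorithm that certifies a nearly optimal flux at a cost independent of size.

*Introduction.*—The useful charge of a quantum battery is its ergotropy, the largest energy that a unitary operation can remove from it [1,2]. Ergotropy depends on the spectra of both the battery state and the battery Hamiltonian. Optimizing it in an interacting system therefore appears to require two exponentially large calculations.

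Ahmadi recently studied this problem for hard-core bosons driven into an empty battery through flux-threaded triangles [3]. A model restricted to three battery excitations selected nearly optimal fluxes in simulations with $N\le20$ sites. The accompanying error bound contains a leakage integral, which must be computed at every flux, and the spectral width of the battery, which grows with its length. That work leaves open whether the cutoff can stay fixed as $N$ grows, whether a thermodynamic limit exists, and whether the continuous optimum can be certified efficiently.

General results settle only part of this. Local quantum numbers can be truncated with controlled state error [4]. For a number changed by a bounded coupling, such as the battery occupation, the Dyson series gives an error of order $e^{-m\ln m}$ at fixed time. One-dimensional dynamics can also be approximated efficiently at fixed time [5]. However, the general continuity bound that converts state error into ergotropy error again contains the spectral width [6]. Large-size laws for ergotropy are known for collectively charged, noninteracting cells [7,8], but they rely on permutation symmetry. How large must the cutoff be in a long interacting chain?

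In this Letter, we answer the three open questions and determine the worst-case rate of convergence in the cutoff. Our starting point is that moving $q$ particles into the battery displaces the particles by at least $q^2$ sites in total. This total displacement grows no faster than the excitation number of a driven oscillator. It controls both the truncation error and the passive energy. All results are analytic, and their proofs are given in the Supplemental Material (SM).

*Model and observables.*—We use the chain of Ref. [3], with charger sites $1-N_C\le j\le0$ and battery sites $1\le j\le N_B$. The initial state $\psi_0$ has a full charger and an empty battery. With hard-core bosons $b_j$, occupations $n_j$, and $\hbar=1$,

$$
\begin{aligned}
H(\Phi)&=\sum_j\omega_jn_j+V\sum_jn_jn_{j+1}+(JA_1+KA_2+\mathrm{H.c.}),\\
A_1&=\sum_jb_j^\dagger b_{j+1},\qquad A_2=\sum_je^{i\phi_j}b_j^\dagger b_{j+2}.
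\end{aligned}\tag{1}
$$

Here $J,K\ge0$. In the charger $(\omega_j,\phi_j)=(\omega_C,\Phi)$, and in the battery $(\omega_j,\phi_j)=(\omega_B,0)$. The terms supported inside the battery form the flux-independent Hamiltonian $H_B$. The battery occupation is $Q_B$, with eigenvalues $q$.

Let $p_1\ge p_2\ge\cdots$ be the eigenvalues of the reduced state $\rho_B$, and let $\varepsilon_1\le\varepsilon_2\le\cdots$ be those of $H_B$. The ergotropy is

$$
W_B=E_B-E_{\rm pass},\qquad E_B=\mathrm{Tr}(\rho_BH_B),\qquad E_{\rm pass}=\sum_ap_a\varepsilon_a. \tag{2}
$$

The reduced model evolves $\psi_0$ with $H_m=P_{\le m}HP_{\le m}$, where $P_{\le m}$ projects onto $q\le m$. Its ergotropy $W_B^{(m)}$ is evaluated with the full $H_B$. For any maximizer $\Phi_*^m$ of $W_B^{(m)}$, the regret and the uniform work error are

$$
\mathcal R_m=\max_\Phi W_B^{\rm ex}(\Phi)-W_B^{\rm ex}(\Phi_*^m),\qquad
\epsilon_m=\max_\Phi|W_B^{(m)}-W_B^{\rm ex}|. \tag{3}
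$$

They satisfy $\mathcal R_m\le2\epsilon_m$ [3]. Our bounds involve only a dimensionless charging time and a local energy scale,

$$
\tau=(J+2K)t>0,\qquad \Gamma=|\omega_B|+|V|+2J+2K. \tag{4}
$$

The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

*A cutoff for every system size.*—Define the total displacement

$$
D=\sum_{j\ge1}jn_j+\sum_{j\le0}|j|(1-n_j). \tag{5}
$$

It vanishes initially, and a hop by $r$ sites to the right raises it by $r$. A configuration with $q$ battery particles also has $q$ charger holes. Hence $D\ge q(q+1)/2+q(q-1)/2=q^2$.

For exact and projected evolution alike (see Note 1 of SM),

$$
\langle\lambda^{D/2}\rangle\le e^{\tau^2(\lambda-1)/2}\qquad(\lambda\ge1). \tag{6}
$$

The right side is the generating function of a Poisson variable. It follows that $\langle D\rangle\le\tau^2$ and, for $s\ge\tau$,

$$
\Pr(D\ge s^2)\le\eta_s^2,\qquad
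\eta_s=e^{-\tau^2/4}\Big(\frac{e\tau^2}{s^2}\Big)^{s^2/4}\le e^{-(s-\tau)^2/2}. \tag{7}
$$

The same quantity replaces the spectral width in the continuity of ergotropy. Any two normalized states with $N_C$ particles obey (see Note 3)

$$
|W_B(\psi)-W_B(\chi)|\le5\Gamma\Big(\sqrt{\langle D\rangle_\psi}+\sqrt{\langle D\rangle_\chi}\Big)\|\psi-\chi\|. \tag{8}
$$

No gap is assumed, and the ground state of $H_B$ need not be empty.

Note 2 bounds the state error of the reduced model by $(m+1)\eta_{m+1}$. Inserting this into Eq. (8) gives our main result. **For all sizes $N_C,N_B$, all couplings, and every cutoff with $s=m+1\ge\tau$,**

$$
\boxed{\;\mathcal R_m\le2\epsilon_m\le20\,\Gamma\tau s\;e^{-\tau^2/4}\Big(\frac{e\tau^2}{s^2}\Big)^{s^2/4}.\;} \tag{9}
$$

In particular, $\mathcal R_m\le20\Gamma\tau s\,e^{-(s-\tau)^2/2}$. The cutoff only has to exceed $\tau$ by the square root of a logarithm, and no simulation is needed to choose it. The bound on the work error also holds when the phases outside the battery depend on the link and on time.

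The reference parameters of Ref. [3] are $K=0.65J$, $V=2J$, $\omega_B=4J$, and $Jt=4$. They give $\tau=9.2$ and $\Gamma=9.3J$. Equation (9) then guarantees $\mathcal R_{14}<10^{-4}J$ for chains of any length.

*Extractable work in the thermodynamic limit.*—The bottom of the one-particle battery band is

$$
\Delta=\min_k(\omega_B+2J\cos k+2K\cos2k). \tag{10}
$$

All parameter sets of Ref. [3] have $V\ge0$ and $\Delta>0$. Whenever $V\ge0$ and $\Delta\ge0$, we find (see Note 4)

$$
0\le E_B-\Delta(1-p_1)-W_B\le C\Gamma e^{4\tau}N_B^{-2}. \tag{11}
$$

Moreover, $E_B$ and $p_1$ converge uniformly in $\Phi$, faster than exponentially in $\min(N_C,N_B)$. The work curve therefore has the uniform limit

$$
W_\infty(\Phi)=E_\infty(\Phi)-\Delta\,[1-p_{1,\infty}(\Phi)]. \tag{12}
$$

These statements also hold for each reduced model.

The optimal extraction sends the leading eigenvector of $\rho_B$ to the vacuum. A long battery has enough levels near $\Delta$ to receive almost all the remaining weight. Flux selection thus requires just two numbers at each flux: the stored energy and the largest Schmidt weight. The relation $E_{\rm pass}=\Delta(1-p_1)$ was known for permutation-symmetric noninteracting qubits [8]. Here it emerges in an interacting chain with a dispersive band.

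*How small the cutoff can be.*—Let $\mathcal R_m^*(\tau)$ be the supremum of $\mathcal R_m/\Gamma$ over sizes, couplings, and times with $(J+2K)t\le\tau$. For every fixed $\tau>0$, there is a constant $C_\tau$ such that, as $m\to\infty$,

$$
e^{-C_\tau m^2\ln m}\le\mathcal R_m^*(\tau)\le e^{-(1/2-o(1))\,m^2\ln m}. \tag{13}
$$

The upper bound is Eq. (9), whose right side increases with $\tau$. The lower bound is proved in Note 5 and concerns the selected flux itself. No finite cutoff is therefore always exact. The smallest cutoff that guarantees regret $\epsilon\Gamma$ at fixed $\tau$ is

$$
m=\Theta\!\left(\sqrt{\frac{\ln(1/\epsilon)}{\ln\ln(1/\epsilon)}}\right)\qquad(\epsilon\to0). \tag{14}
$$

At long times, consider instead the smallest cutoff that guarantees a fixed work error $\epsilon_m/\Gamma$. It lies between $(2/\pi-o(1))\tau$ and $(1+o(1))\tau$ (see Note 5E). The linear growth with time in Eq. (9) is thus necessary for the work curve, and its coefficient is within a factor $\pi/2$ of optimal.

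*Certifying the optimal charging flux.*—Equation (7) suggests a smaller model, which retains only configurations with $D<s^2$. These all have $q<s$. Their number is below $14^s$ at every size, compared with order $N^{2m}$ for the occupation cutoff in balanced chains. The bound in Eq. (9) holds for this model with one extra factor of $s$.

For fixed couplings with $V\ge0$ and $\Delta>0$, this gives a deterministic classical algorithm (see Note 6). Given any sizes, any time, and $0<\epsilon\le\Gamma$, it returns a flux whose exact regret over the continuous period is at most $\epsilon$. It uses

$$
(e^{\tau}\,\Gamma/\epsilon)^{O(1)} \tag{15}
$$

arithmetic operations, with constants that depend only on the coupling ratios. This count includes finding the required levels of the interacting $H_B$, and it is independent of $N_C$ and $N_B$.

*Summary and discussion.*—The occupation cutoff needed for flux selection is set by the charging time and the target accuracy, and not by the length of the chain. We have determined its worst-case dependence on accuracy, found the limiting work curve, and removed the size dependence from certified optimization.

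Several limits remain. Our constants are conservative, and Eq. (9) does not certify the observed success of $m=3$ at $Jt=4$. The lower bound in Eq. (13) uses a small, $m$-dependent value of $K$, so particular couplings may converge faster. Linear growth of the cutoff with time is proved necessary for the work curve, but not for the regret alone. Finally, the cost in Eq. (15) is exponential in the charging time.

**References**

[1] A. E. Allahverdyan, R. Balian, and Th. M. Nieuwenhuizen, Europhys. Lett. **67**, 565 (2004).

[2] F. Campaioli, S. Gherardini, J. Q. Quach, M. Polini, and G. M. Andolina, Rev. Mod. Phys. **96**, 031001 (2024).

[3] B. Ahmadi, *Many-Body Flux Selection in Chiral Quantum Batteries*, arXiv:2611.28738.

[4] Y. Tong, V. V. Albert, J. R. McClean, J. Preskill, and Y. Su, Quantum **6**, 816 (2022).

[5] T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006).

[6] K. Hovhannisyan, R. P. A. Simon, and J. Anders, arXiv:2412.19801.

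[7] G. M. Andolina *et al.*, Phys. Rev. Lett. **122**, 047702 (2019).

[8] G. Watanabe, C. Chen, and B. P. Venkatesh, arXiv:2606.10054.

[9] F. Balducci, A. Gambassi, A. Lerose, A. Scardicchio, and C. Vanoni, arXiv:2209.08992.

[10] R. P. Stanley, J. Am. Math. Soc. **1**, 919 (1988).

[11] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[12] A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[13] L. Mirsky, Q. J. Math. **11**, 50 (1960).

[14] J. Viti, J.-M. Stéphan, J. Dubail, and M. Haque, EPL **115**, 40011 (2016).

[15] T. Antal, Z. Rácz, A. Rákos, and G. M. Schütz, Phys. Rev. E **59**, 4912 (1999).

---

# Supplemental Material

Notes 1–3 prove the size-independent regret bound. Note 4 treats the thermodynamic limit, Note 5 the lower bounds, and Note 6 the algorithm. We write $v=J+2K$. For a projector $P$ that is diagonal in the occupation basis and retains $\psi_0$, we write $\psi^P(t)=e^{-itPHP}\psi_0$. Exact evolution is the case $P=1$.

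## Supplementary Note 1. Growth of the total displacement

### A. Norm of the hopping operators

Consider first the infinite chain, with configurations reachable from the domain wall by finitely many hops. List the displacements of the particles, starting with the rightmost one. The list is a partition of $D$, so each eigenspace of $D$ is finite dimensional. This is the standard description by Young diagrams [9].

For $r=1,2$, let $\hat A_r=\sum_{j\in\mathbb Z}b_j^\dagger b_{j+r}$, which lowers $D$ by $r$. A term of $\hat A_r$ commutes with every term of $\hat A_r^\dagger$ except its own adjoint. Hence

$$
[\hat A_r,\hat A_r^\dagger]=\sum_j(n_j-n_{j+r})=r. \tag{S1}
$$

This is the commutation relation of a differential poset [10]. Let $\nu_n$ be the squared norm of $\hat A_r$ on the eigenspace $D=n$. It equals the norm of $\hat A_r\hat A_r^\dagger$ on $D=n-r$. Equation (S1) gives $\nu_n=\nu_{n-r}+r$, while $\nu_n=0$ for $n<r$. Thus $\nu_n\le n$.

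The matrix elements of $\hat A_r$ are nonnegative. Deleting configurations, or multiplying elements by numbers of modulus at most one, cannot increase these norms. Different eigenspaces of $D$ have orthogonal images. Therefore, in every finite chain and for all link phases,

$$
\|A_r\chi\|\le\|D^{1/2}\chi\|,\qquad \|A_r^\dagger\chi\|\le\|(D+r)^{1/2}\chi\|. \tag{S2}
$$

### B. The Poisson bound

We use an exponential weight, as in the Combes–Thomas method [11], and let it decrease with time. Set

$$
\chi(u)=e^{\theta(u)D}\psi^P(u),\qquad x=\|D^{1/2}\chi\|/\|\chi\|,
$$

with $\theta>0$ and $\dot\theta<0$. The projector and the diagonal terms of $H$ commute with $D$, and $e^{\theta D}A_re^{-\theta D}=e^{-r\theta}A_r$. Equation (S2) then gives

$$
\begin{aligned}
\frac{d}{du}\ln\|\chi\|^2
&\le2\dot\theta x^2+4(J\sinh\theta+K\sinh2\theta)\,x\\
&\le2\dot\theta x^2+2vx\sinh2\theta
\le\frac{v^2\sinh^22\theta}{2|\dot\theta|}.
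\end{aligned}\tag{S3}
$$

Choose $\coth2\theta(u)=1+\kappa(u+u_0)$ with $\kappa,u_0>0$. The last expression in Eq. (S3) then equals $v^2/\kappa$. Since $D\psi_0=0$, we have $\|\chi(0)\|=1$.

For $\lambda>1$, fix $\kappa$ by $e^{4\theta(t)}=\lambda$, which means $\kappa(t+u_0)=2/(\lambda-1)$. Integration gives

$$
\ln\langle\lambda^{D/2}\rangle\le\tfrac12v^2t(t+u_0)(\lambda-1).
$$

Letting $u_0\to0$ proves Eq. (6). Only the moduli of the hopping amplitudes were used, so the phases may depend on time.

Differentiating Eq. (6) at $\lambda=1$ gives $\langle D\rangle\le\tau^2$. Markov's inequality with $\lambda=s^2/\tau^2$ gives the tail in Eq. (7). For its Gaussian form, note that

$$
-\ln\eta_s=\int_\tau^s y\ln(y/\tau)\,dy\ge\int_\tau^s(y-\tau)\,dy=\tfrac12(s-\tau)^2.
$$

## Supplementary Note 2. Error of the projected evolution

For nested diagonal projectors $P'\le P$, Duhamel's formula gives

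$$
\|\psi^P(t)-\psi^{P'}(t)\|\le\int_0^t\|(P-P')H\psi^{P'}(u)\|\,du. \tag{S4}
$$

Let $s\ge\tau$ be an integer, and let $\Pi$ project onto $D\ge s^2-2$. Equation (6) with $\lambda=s^2/\tau^2$ implies, for all $u\le t$,

$$
\|\Pi\psi^{P'}(u)\|\le\lambda^{-(s^2-2)/4}e^{\tau^2(\lambda-1)/4}=(s/\tau)\,\eta_s. \tag{S5}
$$

Take first $P=1$ and $P'=P_{\le m}$, with $s=m+1$. Every excluded configuration has $D\ge s^2$, so it can be reached in one hop only from the range of $\Pi$. Only the three links crossing the interface raise $q$, and their combined norm is at most $v$. Equations (S4) and (S5) give

$$
\|\psi-\psi^{P_{\le m}}\|\le s\,\eta_s. \tag{S6}
$$

Next take any $P$, and let $P'$ impose $D<s^2$ in addition. Leakage again starts in the range of $\Pi$. By Eq. (S2), the responsible hops have norm at most $Js+K\sqrt{s^2+1}\le vs$. Hence

$$
\|\psi^P-\psi^{P'}\|\le s^2\eta_s. \tag{S7}
$$

The number of partitions of integers up to $n$ is, for every $x>0$, at most

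$$
e^{xn}\prod_{k\ge1}(1-e^{-xk})^{-1}\le e^{xn+\pi^2/(6x)}.
$$

Minimizing over $x$ shows that fewer than $e^{\pi s\sqrt{2/3}}<14^s$ configurations have $D<s^2$.

## Supplementary Note 3. Size-independent continuity of ergotropy

We bound the stored and passive energies separately. Replacing a dimension by a moment constraint is familiar from continuity bounds for entropy [12]. Here the constraint is on $D$.

### A. Stored energy

In the sector with $q$ particles, every absolute row sum of $H_B$ is at most $\Gamma q$. Thus

$$
\|H_B\psi\|\le\Gamma\|Q_B\psi\|\le\Gamma\sqrt{\langle D\rangle_\psi}. \tag{S8}
$$

Writing $M=\sqrt{\langle D\rangle_\psi}+\sqrt{\langle D\rangle_\chi}$, we obtain

$$
|E_B(\psi)-E_B(\chi)|\le\Gamma M\|\psi-\chi\|. \tag{S9}
$$

### B. Passive energy

Remove from $H_B$ all terms that touch its first $k$ sites. The removed operator has spectral width at most $k\Gamma$. Every level of the remainder is at least $2^k$-fold degenerate. Weyl's inequality gives $\varepsilon_{2^k}-\varepsilon_1\le k\Gamma$, and therefore

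$$
\varepsilon_a-\varepsilon_1\le\Gamma\lceil\log_2a\rceil. \tag{S10}
$$

Let $d_1\le d_2\le\cdots$ be the eigenvalues of $D_B=\sum_{j\ge1}jn_j\le D$ on the battery. For every $x>0$,

$$
a\le e^{xd_a}\prod_{j\ge1}(1+e^{-xj})\le e^{xd_a+\pi^2/(12x)}.
$$

Minimizing over $x$ gives

$$
a\le e^{\pi\sqrt{d_a/3}}\le e^{2\sqrt{d_a}}. \tag{S11}
$$

Since $d_a\ge1$ for $a\ge2$, Eqs. (S10) and (S11) imply $\varepsilon_a-\varepsilon_1\le4\Gamma\sqrt{d_a}$ for all $a$.

A passive arrangement minimizes the expectation of an observable at fixed state spectrum [1]. For every increasing function $f$, this gives

$$
\sum_ap_af(d_a)\le\langle f(D_B)\rangle\le\langle f(D)\rangle. \tag{S12}
$$

Let $p_a$ and $p_a'$ belong to $\psi$ and $\chi$. Their square roots are the singular values of the two amplitude matrices. Mirsky's inequality [13] states that $\sum_a(\sqrt{p_a}-\sqrt{p_a'})^2\le\|\psi-\chi\|^2$. Both lists sum to one, so $\varepsilon_1$ can be subtracted from every level. The Cauchy–Schwarz inequality and Eq. (S12) with $f(d)=d$ now give

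$$
\begin{aligned}
|E_{\rm pass}(\psi)-E_{\rm pass}(\chi)|
&\le4\Gamma\sum_a\sqrt{d_a}\,\big(\sqrt{p_a}+\sqrt{p_a'}\big)\big|\sqrt{p_a}-\sqrt{p_a'}\big|\\
&\le4\Gamma M\|\psi-\chi\|.
\end{aligned}\tag{S13}
$$

Adding Eq. (S9) proves Eq. (8).

For evolved states $M\le2\tau$, so Eq. (S6) gives $\epsilon_m\le10\Gamma\tau s\eta_s$. For any $\Phi$,

$$
W_B^{\rm ex}(\Phi)\le W_B^{(m)}(\Phi_*^m)+\epsilon_m\le W_B^{\rm ex}(\Phi_*^m)+2\epsilon_m.
$$

This proves Eq. (9). Using Eq. (S7) instead gives the bound for the displacement cutoff.

## Supplementary Note 4. Low-lying battery levels and the thermodynamic limit

In this Note, $V\ge0$, $\Delta\ge0$, and $L=N_B$.

### A. Battery levels

Let $e(k)$ be the dispersion in Eq. (10). The one-particle Hamiltonian is the $L\times L$ Toeplitz matrix with symbol $e(k)$, so it is at least $\Delta$. Hard-core hopping is the compression of free-boson hopping to configurations without double occupation. Since $V\ge0$,

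$$
H_B\ge\Delta Q_B. \tag{S14}
$$

Thus $\varepsilon_1=0$ and all other levels are at least $\Delta$.

Let $k_0$ minimize $e(k)$. Using $1-\cos2x\le4(1-\cos x)$, we find

$$
e(k_0+x)-\Delta\le e(k_0+x)+e(k_0-x)-2\Delta\le8\Gamma(1-\cos x).
$$

An inequality between symbols implies the same inequality between their Toeplitz matrices. The matrix with symbol $1-\cos(k-k_0)$ has eigenvalues $1-\cos[\pi a/(L+1)]$. For $1\le a\le L$, it follows that

$$
0\le\varepsilon_{a+1}-\Delta\le40\,\Gamma a^2/L^2. \tag{S15}
$$

For $a>L$, let $q$ be the least integer for which sectors $1,\dots,q$ contain at least $a$ states. Each of the sectors $1,\dots,q-1$ contains at least $L$ states, so $q<1+a/L\le2a^2/L^2$. Since $\varepsilon_{a+1}\le\Gamma q$, Eq. (S15) holds in this case too.

Equations (S11), (S12), and (S15) give

$$
0\le E_{\rm pass}-\Delta(1-p_1)\le40\,\Gamma L^{-2}\big\langle e^{4\sqrt D}\big\rangle.
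$$

By Eq. (7), $\Pr(\sqrt D\ge\tau+y)\le e^{-y^2}$ for $y\ge0$. The last expectation is therefore at most $Ce^{4\tau}$. This proves Eq. (11) for every $\psi^P$.

### B. Convergence with size

Let $P=1$ or $P=P_{\le m}$. Take $s=\lfloor\sqrt{\min(N_C,N_B)}\rfloor\ge\tau$, and impose $D<s^2$ in addition. All retained configurations fit in the chain, and its leftmost site stays occupied. The projected Hamiltonian is then the same, up to an additive constant, in this chain and in every longer one. So are the resulting values of $E_B$ and $p_1$.

By Eqs. (S7) and (S9) and Mirsky's inequality, this extra projection changes $E_B$ by at most $2\Gamma\tau s^2\eta_s$ and $p_1$ by at most $2s^2\eta_s$. Both quantities are therefore Cauchy, uniformly in $\Phi$, with the superexponential rate of $\eta_s$. Equation (12) follows.

## Supplementary Note 5. Lower bounds on the cutoff

The proof of Eq. (13) compares growth at complex times. The reduced Hamiltonian has norm $O(m)$, whereas the free domain wall has the Gaussian return probability $e^{-J^2t^2}$ [14]. We show that this difference reaches the position of the maximum.

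### A. Expansion at weak phase-bearing hopping

Fix $m\ge2$, and set

$$
J=1,\qquad V=0,\qquad \omega_B=4,\qquad \omega_C=4-\delta.
$$

We consider $0\le K\le1/4$, $0\le\delta\le1$, and $0\le t\le t_0=\min(\tau,1)/3$. Then $vt\le\tau$, $\Gamma\le7$, and $\Delta=2+2K$. Up to a constant,

$$
H=T+\delta Q_B+KT_2(\Phi),\qquad T=A_1+A_1^\dagger,\qquad T_2=A_2+A_2^\dagger.
$$

The probability $P_0$ of an empty battery is an eigenvalue of $\rho_B$. It satisfies $1-P_0\le\langle D\rangle\le1/4$, so $p_1=P_0$. In the thermodynamic limit, both the exact and the reduced model therefore have

$$
W=E_B-(2+2K)(1-P_0). \tag{S16}
$$

Only $\psi_0$ has an empty battery. Thus $P_0=\mathcal A(t)\mathcal A(-t)$, where $\mathcal A(z)=\langle\psi_0|e^{-izH}|\psi_0\rangle$.

For complex $|K|,|\delta|\le2$, Eq. (S2) gives $\|H\chi\|\le C\|(D+1)^{1/2}\chi\|$, and likewise for $H^\dagger$, $H_m$, and $H_B$. Each application raises $D$ by at most two, so $\|H^k\psi_0\|\le C^k\sqrt{k!}$. The time series of $E_B$ and $P_0$ hence converge uniformly in the size, and each coefficient is eventually independent of the size. Their limits are entire in the time $z$, analytic in $K$ and $\delta$, and bounded by $e^{C(1+|z|^2)}$ uniformly in $m$ and $\Phi$.

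Cauchy's estimates now give, on the real parameter range above,

$$
W=W_0+K(w+\alpha\cos\Phi+\beta\sin\Phi)+O(K^2), \tag{S17}
$$

where the coefficients depend only on $t$ and $\delta$. The remainder, the coefficients, and their first two $\delta$ derivatives are bounded uniformly in $m$. Write $(\alpha,\beta)$ for the exact model and $(\alpha_m,\beta_m)$ for the reduced one. The two select different fluxes at small $K$ if the cross product

$$
G(t,\delta)=\alpha\beta_m-\alpha_m\beta
$$

is nonzero. We study $G_1(z)=\partial_\delta G(z,0)$.

### B. Growth at complex times

Say that an entire function has *type $\sigma$* if it is bounded by $e^{C\sigma(1+|z|)}$ with an absolute constant $C$.

A configuration with $q\le m$ permits $O(m)$ hops. Hence $H_m$ and $H_BP_{\le m}$ have norm $O(m)$. The functions $\alpha_m,\beta_m$ and their $\delta$ derivatives therefore have type $m$.

For the exact model, we claim that the coefficients of $K\cos\Phi$, $K\sin\Phi$, and their products with $\delta$ have type 1, both in $E_B$ and in $e^{z^2}P_0$.

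Let $T_B$ be the nearest-neighbor hopping inside the battery, so that $H_B=4Q_B+T_B$ at $K=0$. The explicit $K$ term of $H_B$ has no flux dependence at first order. Let $O$ be any of $Q_B$, $T_B$, and $T_2$. Write $O=\sum_jO_j$, with $O_j$ supported on sites $j,j+1,j+2$. After a Jordan–Wigner transformation, each $O_j$ is a bounded sum of monomials of degree at most four.

Let $Y=y_1\hat A_1+y_2\hat A_1^\dagger$ with $|y_1|,|y_2|\le|z|$. Commutation with $Y$ shifts one fermion index by one site, so

$$
\|\mathrm{ad}_Y^kO_j\|\le C(8|z|)^k.
$$

Consider the expectation in $\psi_0$ of a product of at most three such nested commutators, of total order $k$. When they are written out, every intermediate configuration has $D\le k+6$. Each $O_j$ with $|j|>k+9$ annihilates all these configurations. Only $O((k+1)^3)$ choices of sites therefore contribute. Summing the exponential series gives

$$
\Big|\langle\psi_0|\prod_{i=1}^{l}\big(e^{\mathrm{ad}_{Y_i}}O^{(i)}\big)|\psi_0\rangle\Big|\le e^{C(1+|z|)},\qquad l\le3. \tag{S18}
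$$

In the Dyson expansion about $T$, the required coefficients of $E_B$ are integrals of these expectations, multiplied by at most $z^2$. Here $Y_i=izu_iT$ with $0\le u_i\le1$.

For the return amplitude, Eq. (S1) gives

$$
\langle\psi_0|e^{-izT}=e^{-z^2/2}\langle\psi_0|e^{-iz\hat A_1},\qquad e^{iz\hat A_1}\psi_0=\psi_0.
$$

The coefficients of $1$, $K$, $\delta$, and $K\delta$ in $e^{z^2/2}\mathcal A(z)$ thus have the same form, with $Y_i=izu_iT-iz\hat A_1$. These identities hold order by order in $z$, where all sums are finite. The claim follows.

### C. Two leading coefficients

The moments $M_k=\langle\psi_0|H^k|\psi_0\rangle$ are real, and $H(-\Phi)=H(\Phi)^*$. Hence $P_0$ is even in $\Phi$.

At $\delta=0$, a closed path with exactly one $K$ hop has an odd number of steps. The order-$K$ part of $\mathcal A$ is therefore odd in time, while its order-zero part is even. It follows that $P_0$ has no order-$K$ term at $\delta=0$.

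Define $\gamma$ so that the coefficient of $K\delta\cos\Phi$ in the exact $P_0$ is $e^{-z^2}\gamma(z)$. We have

$$
P_0=1-M_2z^2+(M_4/12+M_2^2/4)z^4+\cdots,\qquad M_2=1+2K^2.
$$

Two triangular loops pass through $\psi_0$, each with two orientations. The term $\delta Q_B$ can be inserted at either intermediate configuration, both of which have $q=1$. Thus $M_4$ contains $8K\delta\cos\Phi$, and

$$
\gamma(z)=\tfrac23z^4+O(z^5). \tag{S19}
$$

Next consider $\beta_m$ at $\delta=0$. Counting steps modulo two shows that both the order-zero amplitude of a configuration and its $K\sin\Phi$ coefficient lie in $i^D\mathbb R$. The real operator $T_B$ changes $D$ by one, so it does not contribute to $\beta_m$. Neither does $P_0$. Since $\langle Q_B\rangle=1-P_0+\langle(Q_B-1)_+\rangle$, only configurations with $q\ge2$ contribute.

The first such configuration has $D=4$ and the partition $(2,2)$. Two shortest paths reach it by four nearest-neighbor hops. Four paths reach it by two nearest-neighbor hops and one $K$ hop, which comes first or last and crosses the interface. Its leading amplitudes at orders $K^0$ and $K^1$ are

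$$
2\frac{(-it)^4}{4!}+4Ke^{-i\Phi}\frac{(-it)^3}{3!}.
$$

Their interference contributes $Kt^7\sin\Phi/9$ to the probability. Configurations with $D\ge5$ contribute $O(Kt^9)$. Multiplying by $\omega_B=4$ gives, for every $m\ge2$,

$$
\beta_m(z,0)=\tfrac49z^7+O(z^8). \tag{S20}
$$

Equation (S16) and Subsection B now show that

$$
G_1(z)=e^{-z^2}g(z)+h(z),\qquad g=2\gamma\,\beta_m(z,0)=\tfrac{16}{27}z^{11}+\cdots, \tag{S21}
$$

where both $g$ and $h$ have type $m$.

### D. From complex times to regret

Let $f$ be entire, and let $I$ be a segment of length $\ell$ in the disk $|z|\le R$. For every integer $n\ge1$,

$$
\max_{|z|\le R}|f|\le\Big(\frac{4eR}{\ell}\Big)^n\max_I|f|+4^{-n}\max_{|z|=9R}|f|. \tag{S22}
$$

To see this, interpolate $f$ at $n+1$ equally spaced points of $I$. On the disk, the moduli of the Lagrange polynomials sum to at most $(4Rn/\ell)^n/n!\le(4eR/\ell)^n$. Hermite's contour formula on $|z|=9R$ bounds the remainder by $\frac98(2/8)^{n+1}\max|f|$.

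Set $R=\Lambda m$ with $\Lambda\ge1$. Apply Eq. (S22) to $g$, with $I=[iR/2,iR]$. By Eq. (S21) and Cauchy's estimate, the left side exceeds $1/2$. A choice $n=O(mR)$ makes the last term at most $1/4$. Hence $|g|\ge e^{-CmR}$ somewhere on $I$, with $C$ independent of $\Lambda$. At that point,

$$
|G_1|\ge e^{R^2/4-CmR}-e^{CmR}\ge1,
$$

once $\Lambda$ is a sufficiently large absolute constant.

Now apply Eq. (S22) to $G_1$, with $I=[0,t_0]$. On $|z|=9R$, we have $|G_1|\le e^{Cm^2}$. A choice $n=O(m^2)$ therefore gives a real time $t\in[0,t_0]$ with

$$
\xi=|G_1(t)|\ge\tfrac12\,(t_0/4eR)^n\ge e^{-C_\tau m^2\ln m}. \tag{S23}
$$

Because $|\partial_\delta^2G|\le C$, either $\delta=0$ or $\delta=c\xi$ gives $\zeta=|G(t,\delta)|\ge c'\xi^2$. Fix these values of $t$ and $\delta$. The vectors $Z=(\alpha,\beta)$ and $Z_m=(\alpha_m,\beta_m)$ have bounded length and a cross product of modulus $\zeta$. Both lengths, and the angle $\vartheta$ between them, are therefore at least $c\zeta$.

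Take $K=c_0\zeta^3$, with a small absolute constant $c_0$. By Note 4, we can choose a finite chain whose two work curves are uniformly within $K^2$ of their limits. Equation (S17) then holds for this chain.

If a maximizer of the reduced curve lies at angular distance $x$ from $Z_m$, then $|Z_m|(1-\cos x)\le CK$. For small $c_0$ this forces $x\le\vartheta/2$. The maximizer is thus at least $\vartheta/2$ away from $Z$, and

$$
\mathcal R_m\ge K|Z|\big(1-\cos\tfrac\vartheta2\big)-CK^2\ge K(c\zeta^3-CK)\ge c'\zeta^6.
$$

Together with Eq. (S23) and $\Gamma\le7$, this proves the lower bound in Eq. (13).

### E. Linear growth with the charging time

Take $K=V=0$ and $\omega_B=\omega_C=2J$. Then $\Delta=0$, $\Gamma=4J$, and $\tau=Jt$. The phase argument of Subsection C gives $\langle T_B\rangle=0$ in both the exact and the reduced model. By Eq. (12), their limiting ergotropies equal $2J\langle Q_B\rangle$.

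For the infinite free chain with hopping $J$, the number of particles transported from a full to an empty half-line is $\langle Q_B\rangle=(2/\pi+o(1))Jt$ [15]. The reduced model has $\langle Q_B\rangle\le m$. Hence

$$
\lim_{N_C,N_B\to\infty}\frac{\epsilon_m}{\Gamma}\ge\frac12\Big[\Big(\frac2\pi-o(1)\Big)\tau-m\Big].
$$

A fixed work error thus requires $m\ge(2/\pi-o(1))\tau$ in the worst case. Conversely, Eq. (9) shows that $m=\tau+O(\sqrt{\ln\tau})$ suffices.

## Supplementary Note 6. A certified search over the full flux period

Assume $V\ge0$, $\Delta>0$, and $0<\epsilon\le\Gamma$, and write $L=N_B$.

### A. The retained space

Choose the least integer $s\ge\tau$ with $10\Gamma\tau s^2\eta_s\le\epsilon/8$. Then

$$
s=O\big(1+\tau+\sqrt{\ln(\Gamma/\epsilon)}\big).
$$

Retain the configurations with $D<s^2$, and call the resulting work curve $\widetilde W$. By Eqs. (8) and (S7), it is uniformly within $\epsilon/8$ of the exact curve. The retained dimension and the rank of the reduced state are at most $r=14^s$.

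### B. The required battery levels

Only the lowest $r'=\min(r,2^L)$ levels of $H_B$ enter $\widetilde W$. If $L\ge r\sqrt{320\,\Gamma/\epsilon}$, Eq. (S15) shows that the list $0,\Delta,\Delta,\dots$ is accurate to $\epsilon/8$.

Otherwise $L$ is polynomially bounded in $r$ and $\Gamma/\epsilon$. Let $B(k)=\sum_{q\le k}\binom Lq$, and let $k$ be the least integer with $B(k)\ge r'$. Then

$$
B(k)\le(L+1)B(k-1)\le(L+1)r.
$$

The required levels are at most $\Gamma k$. By Eq. (S14), they lie in sectors with $q\le\kappa k$, where $\kappa=\lceil\Gamma/\Delta\rceil$. Every set of at most $\kappa k$ sites is a union of $\kappa$ sets of at most $k$ sites. These sectors therefore have total dimension

$$
B(\kappa k)\le B(k)^\kappa\le[(L+1)r]^\kappa.
$$

Diagonalizing $H_B$ on them gives the levels to accuracy $\epsilon/8$ at polynomial cost.

### C. The flux grid

On the retained space, Eq. (S2) gives $\|H(\Phi)-H(\Phi')\|\le2Ks|\Phi-\Phi'|$. Duhamel's formula and Eq. (8) then imply

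$$
|\widetilde W(\Phi)-\widetilde W(\Phi')|\le10\,\Gamma\tau^2s\,|\Phi-\Phi'|. \tag{S24}
$$

This bound holds through eigenvalue crossings and excludes narrow unsampled peaks.

Use a periodic grid of spacing at most $\epsilon/(40\Gamma\tau^2s)$. At each point, propagate the retained state, diagonalize its reduced state, and evaluate the work with numerical error at most $\epsilon/8$. Return the grid point with the largest value.

The truncation, the battery levels, and the numerical evaluation each contribute at most $\epsilon/8$. Every computed value is thus within $3\epsilon/8$ of the exact ergotropy. The grid loses at most a further $\epsilon/4$, so the returned flux has exact regret at most $\epsilon$. All matrix dimensions and the number of grid points are $(e^\tau\Gamma/\epsilon)^{O(1)}$, which proves Eq. (15).
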